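\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\st}[2]{\vspace{0.3cm}\noindent{\bf #1} {\it #2}\vspace{0.3cm}}

\begin{document}

\title{Finite-gap approximation for BKM systems on an arbitrary interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\sc Abstract.}
Bolsinov, Konyaev and Matveev asked whether finite-gap solutions of their multicomponent
KdV and Camassa--Holm type systems are dense. We answer this question for Cauchy data on an
arbitrary compact interval, for any number of components, provided that the non-real roots of the
polynomial defining the system are simple. A real root imposes only a sign condition.
A non-real root assigns a plane curve to the data, and self-intersections of this curve are a global
obstruction to approximation. There are no other obstructions.
\end{quote}

\section{Introduction}

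Finite-gap potentials of the Schr\"odinger operator \cite{N}, \cite{DMN} are dense among real periodic
potentials by a theorem of V.A. Marchenko and I.V. Ostrovskii \cite{MO}.
A.V. Bolsinov, A.Yu. Konyaev and V.S. Matveev \cite{BKM1} constructed a family of integrable systems
(BKM systems) which contains the KdV, Kaup--Boussinesq and Camassa--Holm equations and the coupled KdV and
Harry Dym systems \cite{AF}. They found its finite-gap solutions \cite{BKM2} and asked whether these
are dense in the set of all solutions \cite[Section 1]{BKM3}. The spectral problem here is in general
not self-adjoint, and its eigenfunctions have several essential singularities of arbitrary orders.

A BKM system with $n$ components is determined by a real polynomial $m(\mu)\not\equiv0$,
$\deg m\le n$, and by the choice of a flow. Put
$$
 \sigma(x,\mu)=\mu^n+u_1(x)\mu^{n-1}+\dots+u_n(x).
$$
Let $I\subset{\mathbb R}$ be a compact interval. The data $u\in C^\infty(I,{\mathbb R}^n)$ are
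{\it finite-gap} if there is a monic polynomial $w(x,\mu)$ in $\mu$, with smooth real coefficients
on $I$, such that
\begin{equation}\label{Q}
 m\left(ww''-\tfrac12(w')^2\right)+\sigma w^2=c(\mu)
\end{equation}
does not depend on $x$. The prime denotes $\partial_x$. Limits and closures are taken in
$C^\infty(I,{\mathbb R}^n)$.

Let ${\cal U}$ be the open set of data such that

(a) $\sigma(x,\lambda)\ne0$ for all $x\in I$ and all roots $\lambda$ of $m$;

(b) for every non-real root $\lambda$ of $m$ the following curve is injective:
$$
 \xi_\lambda:I\to{\mathbb C},\qquad \xi_\lambda(x)=\int^x\sqrt{\sigma(y,\lambda)}\,dy.
$$

\st{Theorem 1}{Let the non-real roots of $m$ be simple. Then every $u\in{\cal U}$ is a limit of
finite-gap data.}

\noindent The multiplicities of the real roots and the number $n-\deg m$ are arbitrary.

\st{Corollary 1}{Let all roots of $m$ be real. Then $u$ is a limit of finite-gap data if and only if
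for every root $\lambda$ the function $\sigma(x,\lambda)$ does not take both signs on $I$.
In particular, for constant $m$ all smooth data are limits of finite-gap data.}

\noindent Condition (b) follows from (a) on a short interval. On a long interval it is a real restriction.

\st{Theorem 2}{Let the non-real roots of $m$ be simple. Then finite-gap data are nowhere dense in
the complement of $\overline{\cal U}$.}

\st{Corollary 2}{Let the non-real roots of $m$ be simple. Finite-gap data are dense among the data
satisfying {\rm (a)} if and only if all roots of $m$ are real.}

The closest earlier result known to us is the approximation of finite jets of the data at a point,
obtained for certain classes of BKM systems by M. Quaschner and W. Steneker \cite{QS}.
As in \cite{MO} and \cite{QS}, density refers to the data at a fixed time. We do not claim that the
solutions stay close at other times, or that the approximating data are regular far from $I$.
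Multiple non-real roots are not treated.

Section 2 collects what we need about BKM systems and loop groups. Section 3 contains the proofs and
examples.

\section{BKM systems and products of eigenfunctions}

BKM systems are the compatibility conditions of the equations (see \cite{AF}, \cite{KM})
$$
 \psi''=r\psi,\qquad \psi_t=b\psi'-\tfrac12b'\psi,\qquad r=-\frac{\sigma}{2m},
$$
that is, $\sigma_t=b\sigma'+2b'\sigma+mb'''$. Here $b=\mu+q$ or $b=q/(\mu-\nu)$, and $q(x,t)$ is
tied to $u$ by a constraint.

Equation (\ref{Q}) is the $x$-part of the finite-dimensional reduction of \cite{BKM2}. If $\deg w=N$,
then $c$ is monic of degree $2N+n$ and $(\sigma w^2-c)/m$ is a polynomial of degree less than $2N$.
This expresses $u$ through $w$. At the zeros $\mu_j(x)$ of $w$ we get the equations of Dubrovin type
$\frac12w'(x,\mu_j)^2+c(\mu_j)/m(\mu_j)=0$. They describe the reduced Hamiltonian system on the zero level
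of its integrals.

We write $\psi''=r\psi$ as
\begin{equation}\label{A}
 \Phi'=A\Phi,\qquad A=\begin{pmatrix}0&1\\ r&0\end{pmatrix},
\end{equation}
and use two classical facts about products of solutions (see \cite{DMN}). Both are checked by
differentiation. First, if $X$ is traceless and $X'=[A,X]$, then $w=X_{12}$ satisfies
\begin{equation}\label{X}
 ww''-\tfrac12(w')^2-2rw^2=2\det X .
\end{equation}
The left side of (\ref{X}), multiplied by $m$, is the left side of (\ref{Q}).
Second, if $w\ne0$ and the left side of (\ref{X}) equals a constant $-2k^2$, then (\ref{A}) has the
fundamental matrix
\begin{equation}\label{F}
 F=\begin{pmatrix}w^{1/2}&0\\ \frac12w'w^{-1/2}&w^{-1/2}\end{pmatrix}e^{YJ},\qquad
 Y=\int^x\frac{dy}{w},\qquad J=\begin{pmatrix}0&1\\ k^2&0\end{pmatrix}.
\end{equation}

We also need the Birkhoff factorization in the following form.

\st{Theorem 3}{{\rm (see \cite[Chapter 8]{PS})} Consider a holomorphic family of smooth loops
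$\{|\kappa|=\delta\}\to SL_2({\mathbb C})$. The parameters for which the loop is not a product $Gg$ of the
following kind form an analytic subset: $G$ is holomorphic and invertible inside the circle and lower
triangular at $0$, while $g$ is holomorphic and invertible outside and upper unipotent at $\infty$.
Off this subset the factors are unique and depend holomorphically on the parameters.}

\noindent In Lemma 3 we use Theorem 3 to separate one pole from the others. This idea comes from
I.M. Krichever's nonlinear d'Alembert formula \cite{K} and from the method of \cite{DPW}.
The data in Lemma 4 are an analogue of the Segal--Wilson potentials \cite{SW}.

\section{Proofs of the theorems}

\subsection{Theorem 1}

At each pole of $r$ equation (\ref{Q}) has a formal solution, which usually diverges. We first perturb
$\sigma$ so that there is a convergent solution at every pole. Then we replace these local solutions by one
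polynomial.

Let $P$ consist of the roots of $m$ and, if $\deg m<n$, the point $\infty$. For $p\in P$ let $e_p$ be the
multiplicity of the root, with $e_\infty=n-\deg m$. Thus $1\le e_p\le n$. The local parameter at $p$ is
$\kappa=\mu-p$ or $\kappa=1/\mu$. Put $\mu_*=\infty$ if $\deg m=n$. Otherwise let $\mu_*$ be a real number
which is not a root of $m$. Until the end of the proof $\sigma$ may be any polynomial of degree at most $n$.
An object is {\it symmetric} if it is invariant under complex conjugation of $x$, $\mu$ and the values.

A matrix function is {\it admissible at $p$} if its $(2,1)$ entry has a pole of order at most $e_p$ and its
other entries are holomorphic at $p$. Let ${\cal G}_p$ be the group of holomorphic invertible matrix germs with
$G_{12}=O(\kappa^{e_p})$. Since
\begin{equation}\label{G}
 G\begin{pmatrix}0&0\\1&0\end{pmatrix}G^{-1}=\frac1{\det G}
 \begin{pmatrix}G_{12}G_{22}&-G_{12}^2\\ G_{22}^2&-G_{12}G_{22}\end{pmatrix},
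\end{equation}
conjugation by ${\cal G}_p$ preserves admissibility.

On the circle $\gamma_p=\{|\kappa|=\rho\}$ we use the Sobolev norm $\|\cdot\|$ of $H^1$ with respect to
$\arg\kappa$. Multiplication and the projection $[\,\cdot\,]_-$ to negative powers of $\kappa$ are bounded in
this norm uniformly in $\rho$.

\st{Lemma 1}{Let $\Omega_1\Subset\Omega$ be simply connected complex neighbourhoods of $I$. Let the
coefficients of $\sigma$ be holomorphic in $\Omega$, let $\Phi$ solve {\rm (\ref{A})} with $\Phi(x_0)=1$,
$x_0\in I$, and let $M>0$. There are $\rho_0,K>0$ with the following property.

Let $\rho\le\rho_0$ and $\varepsilon\le\rho^{4n}$. Suppose that for each $p\in P$ we have a smooth loop $C_p$ on
$\gamma_p$ and an invertible matrix $F_p(x,\kappa)$, holomorphic for $x\in\Omega$, $0<|\kappa|\le2\rho$, such that
$A_p=F_p'F_p^{-1}$ is admissible and
$$
 |\kappa^{e_p}A_p|\le M,\qquad M^{-1}\le|(A_p)_{12}|\le M,\qquad \|\Phi C_pF_p^{-1}-1\|\le\varepsilon .
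$$
Then there is a polynomial $\tilde\sigma$ of degree at most $n$, holomorphic in $\Omega_1$, whose coefficients differ
from those of $\sigma$ by at most $K\rho^{-n}\varepsilon$. The function $\tilde r=-\tilde\sigma/2m$ equals $r$ at $\mu_*$,
and near each $p$ the corresponding system {\rm (\ref{A})} has a fundamental matrix
\begin{equation}\label{Psi}
 \Psi_p=R_p(x,\kappa)\,F_p(x+\eta_p(x,\kappa),\kappa).
\end{equation}
Here $R_p\in{\cal G}_p$, $\eta_p$ is a polynomial in $\kappa$ of degree less than $e_p$, and both are holomorphic in
$x$. If the given objects are symmetric, so are the new ones.}

\noindent{\it Proof.} Let $x$ range over a domain lying compactly between $\Omega_1$ and $\Omega$.
All implied constants are independent of $x,\rho,\varepsilon$.
For the moment $\eta=(\eta_p)$ is a free parameter with $\|\eta\|\le\rho^{3n}$. Put
$\theta=\varepsilon+\rho^{-2n}\|\eta\|^2$. The equation $F_p'=A_pF_p$ and the Cauchy estimates give, on $\gamma_p$,
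$$
 V_p:=\Phi(x)C_pF_p(x+\eta_p)^{-1}=1-\eta_pA_p+O(\theta).
$$
In particular, $\|V_p-1\|=O(\varepsilon+\rho^{-n}\|\eta\|)$ and $\|V_p-1\|^2=O(\theta)$.

Outside the circles we look for a matrix
$$
 R=1+\sum_{p\in P}\bigl(f_p-f_p(\mu_*)\bigr),
$$
where $f_p$ contains only negative powers of the parameter at $p$. Such an $f_p$ is holomorphic on the whole
exterior of $\gamma_p$ in the Riemann sphere. The matrix $R_p=RV_p$ extends holomorphically inside $\gamma_p$ if and only if
$$
 f_p=-[R(V_p-1)]_- .
$$
For small $\rho$ this linear system has a unique solution, given by a Neumann series. It is holomorphic in
$(x,\eta)$. Both $R-1$ and $R_p-1$ are $O(\varepsilon+\rho^{-n}\|\eta\|)$, so $R$ and $R_p$ are invertible by the maximum
principle.

We have $f_p=[\eta_pA_p]_-+O(\theta)$. By admissibility only the $(2,1)$ entry of $[\eta_pA_p]_-$ can be
nonzero. Hence $R_{12}=O(\theta)$ and
$$
 (R_p)_{12}=-\eta_p(A_p)_{12}+O(\theta).
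$$
Let ${\cal N}_p(x,\eta)$ be the Taylor polynomial of degree $e_p-1$ of $\eta_p+(R_p)_{12}/(A_p)_{12}$.
The conditions $R_p\in{\cal G}_p$ are equivalent to $\eta={\cal N}(x,\eta)$. The map ${\cal N}$ is holomorphic, and
$\|{\cal N}\|=O(\theta)=O(\rho^{4n})$ on the ball $\|\eta\|\le\rho^{3n}$. By the Cauchy estimates it is a contraction of
the ball of half this radius. Its fixed point $\eta(x)$ is holomorphic, and $\|\eta\|=O(\theta)$ gives
$\|\eta\|=O(\varepsilon)$. So $R-1=O(\rho^{-n}\varepsilon)$.

Substitute $\eta=\eta(x)$. On $\gamma_p$ we have $\Psi_p=R\Phi C_p$, where $C_p$ does not depend on $x$.
Therefore the matrices $R'R^{-1}+RAR^{-1}$ outside the circles and
$$
 \Psi_p'\Psi_p^{-1}=R_p'R_p^{-1}+(1+\eta_p')R_pA_p(x+\eta_p)R_p^{-1}
$$
inside them define one rational function $\tilde A$ of $\mu$. It has poles only in $P$ and is admissible there.
So its entries other than $(2,1)$ do not depend on $\mu$. Since $R(\mu_*)=1$, we have $\tilde A(\mu_*)=A(\mu_*)$.
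Thus $\tilde A$ has the form (\ref{A}), and $\tilde\sigma=-2m\tilde A_{21}$ is a polynomial of degree at most $n$.
The bound for $\tilde\sigma-\sigma$ follows by evaluating $\tilde A-A$ at $n+1$ fixed points.
Symmetry follows from uniqueness. $\Box$

\vspace{0.3cm}
The matrices $F_p$ will come from the Liouville--Green approximation (compare \cite[Chapter 6]{O}).

\st{Lemma 2}{Let $r=\kappa^{-e}a(x,\kappa)$, where $e\ge1$, $a$ is holomorphic for $x\in\Omega$ and small $\kappa$, and
$a(x,0)\ne0$. Let $s=\pm1$. Suppose that $\xi=\int\sqrt{sa(x,0)}\,dx$ maps $\Omega$ biholomorphically onto a convex
domain. Let $\Omega_1\Subset\Omega$ and $B\ge1$.

Then there is a holomorphic function $w\ne0$ of $x\in\Omega_1$ and small $\kappa$ with the following properties. The matrix
{\rm (\ref{F})} with $k^2=s\kappa^{-e}$ solves {\rm (\ref{A})} with a potential $r_0=r+O(\kappa^B)$. For every small $\rho$
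there is a smooth loop $C$ on $|\kappa|=\rho$ such that $\|\Phi CF^{-1}-1\|=O(\rho^B)$ uniformly in $\Omega_1$.}

\noindent{\it Proof.} The equation
$$
 \kappa^e\left(ww''-\tfrac12(w')^2\right)=2(aw^2-s)
$$
has a formal solution $\sum w_l(x)\kappa^l$ with $w_0=1/\xi'$. Indeed, the coefficient of $\kappa^l$ expresses
$4a(x,0)w_0w_l$ through the preceding terms. Let $w$ be its partial sum of degree $B+2e$. Then $F$ solves (\ref{A})
with a potential $r_0=r+O(\kappa^{B+e})$, and $Y=\xi+O(\kappa)$, on compact subsets of $\Omega$.

Take $Y$ as the independent variable and put $\psi=w^{1/2}\varphi$. The equation $\psi''=r\psi$ becomes
$$
 \varphi_{YY}=(k^2+v)\varphi,\qquad v=w^2(r-r_0)=O(\kappa^{B+e}).
$$
Choose a convex compact set $D\subset\xi(\Omega)$ containing a neighbourhood of $\xi(\overline\Omega_1)$. Every ray from
$\kappa=0$ lies in an open sector for which there are points $\xi_\pm\in\xi(\Omega)$ with
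$\pm{\rm Re}\,k(Y-\xi_\pm)>0$ for all $Y\in D$. We find solutions $\varphi_\pm=e^{\pm kY}h_\pm$ from
$$
 h_\pm(Y)=1\pm\frac1{2k}\int_{\xi_\pm}^Y\left(1-e^{\mp2k(Y-Z)}\right)v(Z)h_\pm(Z)\,dZ ,
$$
where the integral is taken along a segment. The exponential has modulus at most one. Hence $h_\pm-1$ and
$\partial_Yh_\pm$ are $O(\kappa^{B+e})$ and holomorphic in the sector. This gives a fundamental matrix $\Phi_j$ of
(\ref{A}) with $\Phi_jF^{-1}=1+O(\kappa^B)$. By the Cauchy estimates the angular derivative of $\Phi_jF^{-1}$ is
$O(\kappa^B)$ in smaller sectors.

Cover all directions by finitely many such sectors and take a subordinate partition of unity $\chi_j(\arg\kappa)$. The matrix
$\sum\chi_j\Phi_j$ again solves (\ref{A}), so it equals $\Phi C$ with the required $C$. $\Box$

\vspace{0.3cm}
At a real point $p$, including $\infty$, we take for $s$ the sign of $a(x,0)$. Then $\xi$ is real and increasing on $I$, so a
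suitable thin neighbourhood $\Omega$ satisfies the assumption of Lemma 2. The matrix $F$ is symmetric, and $C$ is made
symmetric by averaging. At a non-real point the arc $\xi(I)$ need not have a thin convex neighbourhood. Here we use
condition (b).

\st{Lemma 3}{Let $u\in{\cal U}$ be real analytic, and let the non-real roots of $m$ be simple. Then $\sigma$ is a uniform limit,
on a complex neighbourhood of $I$, of symmetric polynomials $\tilde\sigma$ with $\tilde r(\mu_*)=r(\mu_*)$ and with the
following property. Near each non-real $p\in P$ the corresponding system has a fundamental matrix
\begin{equation}\label{H}
 H(x,\kappa)\,\Phi_Q(\zeta(x),\kappa).
\end{equation}
Here $H\in{\cal G}_p$ and $\zeta$ are holomorphic in $x$, $Q$ is a polynomial, and $\Phi_Q$ is a fundamental matrix of
{\rm (\ref{A})} in the variable $\zeta$ with the potential $\kappa^{-1}+Q(\zeta)$.}

\noindent{\it Proof.} Let ${\rm Im}\,p>0$ and $r=a(x)/\kappa+O(1)$. Apply Theorem 3 to the loops
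$\Phi(x)\Phi(z)^{-1}$, $(x,z)\in\Omega\times\Omega$, on a small circle around $p$. The exceptional analytic set misses the
diagonal, so it is at most a curve and contains no set $\{x\}\times\Omega$. Its part over $x\in I$ is therefore a countable union of
real analytic arcs and points. The projection of this part to the $z$-plane has measure zero.
Fix $z$ outside this projection and put $C_p=\Phi(z)^{-1}$. Then $\Phi C_p=Gg$ for all $x$ near $I$, with $G\in{\cal G}_p$.
This identity extends $g$ to all $\kappa\ne0$.

The matrix $g'g^{-1}=G^{-1}AG-G^{-1}G'$ is admissible at $\kappa=0$, holomorphic elsewhere, and strictly upper
triangular at $\kappa=\infty$. Computing it at $\kappa=0$ we get
$$
 g'g^{-1}=\begin{pmatrix}0&\alpha\\ a/(\alpha\kappa)&0\end{pmatrix},\qquad
 \alpha=\frac{G_{22}(x,0)}{G_{11}(x,0)}\ne0 .
$$
The function $\xi=\int\sqrt a\,dx$ is a constant multiple of $\xi_p$. By (a) and (b) it is biholomorphic on a simply connected
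neighbourhood of $I$, which we again call $\Omega$. Put $\alpha/\xi'=e^{2v(\xi)}$. The first row of $e^{-v}g$ solves
$$
 \varphi_{\xi\xi}=(\kappa^{-1}+Q_0)\varphi,\qquad Q_0=v_\xi^2-v_{\xi\xi}.
$$
So $g$ differs from a fundamental matrix $\Phi_{Q_0}$ by a lower triangular left factor independent of $\kappa$, and
$\Phi C_p=H_0\Phi_{Q_0}(\xi(x),\kappa)$ with $H_0\in{\cal G}_p$.

The plane domain $\xi(\Omega)$ is simply connected. By Runge's theorem there are polynomials $Q$ tending to $Q_0$ on its compact
subsets. Put $F_p=H_0\Phi_Q(\xi(x),\kappa)$, where $\Phi_Q=\Phi_{Q_0}$ at $\xi(x_0)$. Then $A_p-A$ is holomorphic at $p$ and
tends to zero, and $\Phi C_pF_p^{-1}\to1$ on each fixed small circle. At $\bar p$ take the conjugate objects. At the real
points of $P$ take $F_p=\Phi$ and $C_p=1$.

Shrink $\Omega$, fix $M$ and $\rho\le\rho_0$, and apply Lemma 1 with $\varepsilon\to0$. At a non-real point $e_p=1$, so $\eta_p$
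does not depend on $\kappa$. Hence (\ref{Psi}) has the form (\ref{H}) with $\zeta(x)=\xi(x+\eta_p(x))$. $\Box$

\st{Lemma 4}{Let $\sigma$ be monic and real analytic on $I$. Suppose that {\rm (\ref{Q})} has a symmetric solution $w$ which is
holomorphic and nonzero near $I\times(P\cup\{\infty\})$, and that $w(x,\infty)=1$. Then $u$ is a limit of finite-gap data.}

\noindent{\it Proof.} Let $\Delta$ be a symmetric union of small disjoint closed discs around the points of $P\cup\{\infty\}$.
Let ${\cal B}$ be the real Banach algebra of symmetric functions which are continuous on $\Delta$ and holomorphic inside.
Fix a real $\mu_0\notin\Delta$. The function $c/(\mu-\mu_0)^n$ belongs to ${\cal B}$ and equals $1$ at $\infty$.

For a function $f$ with poles in $P$, let $Sf$ be the sum of its principal parts at the finite points and its polynomial part
at $\infty$. By (\ref{Q}) the difference $c/(mw^2)-\sigma/m$ lies in ${\cal B}$ and vanishes at $\infty$. So (\ref{Q}) is equivalent to
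\begin{equation}\label{ODE}
 w''=\frac{(w')^2}{2w}+w\,(1-S)\frac{c}{mw^2},\qquad \sigma=m\,S\frac{c}{mw^2}.
\end{equation}
The first equation is an autonomous ordinary differential equation on the set of invertible $w\in{\cal B}$ with $w(\infty)=1$.
Its right side is a smooth function of $w$, $w'$ and the parameter $c/(\mu-\mu_0)^n$. For any solution the second formula
gives a monic polynomial of degree $n$.

By Runge's theorem we approximate $w,w',w''$ at $x_0$, uniformly on $\Delta$, by real polynomials $w_0,w_1,w_2$ in
$1/(\mu-\mu_0)$ with the values $1,0,0$ at $\infty$. Let $N$ bound their degrees, and put
$$
 \tilde c=m\left(w_0w_2-\tfrac12w_1^2\right)+\sigma(x_0,\mu)w_0^2 .
$$
Let $\tilde w,\tilde\sigma$ solve (\ref{ODE}) with the parameter $\tilde c$ and the initial values $w_0,w_1$.
The choice of $\tilde c$ gives $\tilde w''(x_0)=w_2$. By continuous dependence, for a good enough approximation the
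solution exists on all of $I$, and $\tilde\sigma\to\sigma$ with all derivatives.

Differentiating (\ref{Q}) we get the linear equation
$$
 m\tilde w'''+2\tilde\sigma\tilde w'+\tilde\sigma'\tilde w=0 .
$$
Its solution $W=(\mu-\mu_0)^N\tilde w$ has initial values polynomial in $\mu$, so it extends holomorphically to all finite $\mu$
with $m(\mu)\ne0$. It is also holomorphic at the roots of $m$, and $W\sim\mu^N$ at $\infty$. Hence $W$ is a monic
polynomial. It satisfies (\ref{Q}) with $\tilde\sigma$ and $(\mu-\mu_0)^{2N}\tilde c$. $\Box$

\vspace{0.3cm}
Now we prove Theorem 1. Since ${\cal U}$ is open, we may assume that $u$ is polynomial. Conditions (a) and (b) then hold on a
slightly larger interval, to which we apply Lemmas 1--3. First replace $\sigma$ by an approximation from Lemma 3.

Let $B=5n$. At a real $p$ take $F_p$ and $C_p$ from Lemma 2. If ${\rm Im}\,p>0$, apply Lemma 2 to the potential
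$\kappa^{-1}+Q(\zeta)$ on the whole $\zeta$-plane, and put $F_p=H\,F(\zeta(x),\kappa)$ with $H$ from (\ref{H}).
At $\bar p$ take the conjugate objects. In all cases $F_p$ does not depend on $\rho$, $A_p=A+O(\kappa^B)$, and there are loops with
$\|\Phi C_pF_p^{-1}-1\|=O(\rho^{5n})$.

Lemma 1 gives symmetric polynomials $\tilde\sigma$ which tend to $\sigma$ as $\rho\to0$. Their fundamental matrices (\ref{Psi}) have the form
$Ge^{YJ}$ with $G\in{\cal G}_p$ and $k^2=s\kappa^{-e_p}$. Apply (\ref{X}) to $X=\Psi_pJ\Psi_p^{-1}=GJG^{-1}$.
We obtain the solution
$$
 w=\frac{G_{11}^2-s\kappa^{-e_p}G_{12}^2}{\det G}
$$
of (\ref{Q}) for $\tilde\sigma$. It is holomorphic and nonzero at $p$, because $G\in{\cal G}_p$.

It remains to normalize at infinity. If $\deg m=n$, then $\tilde r(\infty)=r(\infty)$ is constant, so $\tilde\sigma$ is monic.
Near $\infty$ take the solution of $w'''=4\tilde rw'+2\tilde r'w$ with the initial values $1,0,0$. It satisfies (\ref{Q}), and
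$w(x,\infty)=1$.

If $\deg m<n$, the leading coefficient $\sigma_0(x)$ of $\tilde\sigma$ is close to $1$. Let $\phi$ solve
$\phi'=\sigma_0(\phi)^{-1/2}$, $\phi(x_0)=x_0$. It is close to the identity on $I$. The Liouville transformation
$$
 \tilde\sigma\mapsto(\phi')^2\,\tilde\sigma\circ\phi+m\,\{\phi,x\},\qquad w\mapsto\frac{w\circ\phi}{\phi'},
$$
where $\{\phi,x\}$ is the Schwarzian derivative, preserves (\ref{Q}) and makes $\tilde\sigma$ monic. The coefficient of $\mu^n$ in
(\ref{Q}) now shows that $w(x,\infty)$ is constant, and we divide $w$ by this constant.

In both cases Lemma 4 applies. This proves Theorem 1.

\subsection{Theorem 2}

\st{Lemma 5}{Let $u$ be finite-gap and $m(\lambda)=0$. Then $\sigma(x,\lambda)$ either vanishes identically or has no zeros
on $I$. In the second case $w=(\mu-\lambda)^j\hat w$, where $\hat w$ is a polynomial and $\hat w(x,\lambda)\ne0$ on $I$.}

\noindent{\it Proof.} Let $I_0$ be a component of the set where $\sigma(x,\lambda)\ne0$. Let $j$ be the least order of
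$w(x,\cdot)$ at $\lambda$ for $x\in I_0$, and let $w_j(x)$ be the Taylor coefficient of this order. By (\ref{Q}),
$\sigma(x,\lambda)w_j(x)^2$ is a nonzero constant on $I_0$. Since $w_j$ is bounded, $\sigma(x,\lambda)$ is bounded away from zero on
$I_0$. Hence $I_0=I$. $\Box$

\vspace{0.3cm}
Let $\lambda$ be a simple non-real root, $\kappa=\mu-\lambda$, and $r=a(x)/\kappa+O(1)$ with $a\ne0$ on $I$. Choose a continuous
branch $h=a^{-1/4}$. For $x_1,x_2\in I$ expand the transfer matrix in a Laurent series in a punctured neighbourhood of $\lambda$:
$$
 \Phi(x_2)\Phi(x_1)^{-1}=\sum_{l\in{\mathbb Z}}T^{(l)}\kappa^l .
$$
Put
$$
 \Lambda=h(x_1)h(x_2)\,T^{(0)}_{21}-\frac{T^{(1)}_{12}}{h(x_1)h(x_2)}-h(x_2)h'(x_2)+h(x_1)h'(x_1).
$$

\st{Lemma 6}{If $u$ is finite-gap and $\xi_\lambda(x_1)=\xi_\lambda(x_2)$, then $\Lambda=0$.}

\noindent{\it Proof.} Multiply $\hat w$ from Lemma 5 by a holomorphic unit in $\kappa$ so that the left side of (\ref{X}) equals
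$-2/\kappa$. Call the result $w$. We can choose the sign so that $w(x,\lambda)=h^2$. Use (\ref{F}) with $k^2=1/\kappa$.
The function $\delta=Y(x_2)-Y(x_1)$ is holomorphic in $\kappa$, and $\delta(0)=\int_{x_1}^{x_2}h^{-2}dx=0$.
So $\delta=\delta_1\kappa+O(\kappa^2)$ and
$$
 e^{\delta J}=\begin{pmatrix}1+O(\kappa)&\delta_1\kappa+O(\kappa^2)\\ \delta_1+O(\kappa)&1+O(\kappa)\end{pmatrix}.
$$
The transfer matrix equals $F(x_2)F(x_1)^{-1}$. Writing $h_i=h(x_i)$ and $h_i'=h'(x_i)$, we find
$$
 T^{(1)}_{12}=h_1h_2\delta_1,\qquad T^{(0)}_{21}=\frac{h_2h_2'+\delta_1-h_1h_1'}{h_1h_2}.
$$
Hence $\Lambda=0$. $\Box$

\vspace{0.3cm}
The polynomial $m$ has at most $n$ distinct roots. By interpolation, the functions $\sigma(x,\lambda)$ can be perturbed
independently, subject only to symmetry. So the following conditions hold for a dense set of data. For real $\lambda$ the zeros of
$\sigma(x,\lambda)$ are simple and interior. For non-real $\lambda$ it has no zeros, and all self-intersections of the immersion
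$\xi_\lambda$ are transversal and occur at interior points of $I$.

Let $u\notin{\cal U}$ satisfy these conditions. It suffices to show that every neighbourhood of $u$ contains a nonempty open set without
finite-gap data. If $\sigma(x,\lambda)$ takes both signs for a real root $\lambda$, this follows from Lemma 5.

Otherwise some $\xi_\lambda$ has a transversal self-intersection $x_1\ne x_2$. By the implicit function theorem it persists for all
nearby data, and $\Lambda$ becomes a continuous function of the data. By Lemma 6 this function vanishes at all finite-gap data near $u$.

Vary $u$ along a line so that $a$ changes to $a+\tau f$. The $\tau$-derivatives at $\tau=0$ of $x_1,x_2,h(x_i)$ and $T^{(0)},T^{(1)}$ are
$O(\max|f|)$. For $T^{(l)}$ this is seen from the Cauchy integral over a fixed circle. The derivative $f'$ enters only
through $h'$, and
$$
 \frac{d\Lambda}{d\tau}\Big|_{\tau=0}=\tfrac14h(x_2)^6f'(x_2)-\tfrac14h(x_1)^6f'(x_1)+O(\max|f|).
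$$
Take $f$ with $f'(x_1)=0$, $f'(x_2)=1$ and $\max|f|$ small. Then $\Lambda\ne0$ for all small $\tau\ne0$, and hence on an open set as
close to $u$ as we wish. This proves Theorem 2.

\vspace{0.3cm}
The condition in Corollary 1 is necessary by Lemma 5. If it holds, a small constant perturbation of $u$ lies in ${\cal U}$, and
Theorem 1 applies. For Corollary 2, if all roots are real, then (a) defines ${\cal U}$. If $\lambda$ is a non-real root, we can prescribe
$\sigma(x,\lambda)=(\xi')^2$ for an immersion $\xi$ with a transversal self-intersection at interior points, and $\sigma(x,\cdot)=1$ at the roots
other than $\lambda,\bar\lambda$. These data satisfy (a) and lie outside $\overline{\cal U}$, so Theorem 2 applies.

\vspace{0.3cm}
\noindent{\bf Examples:}

\noindent{\bf 1)} Let $m$ be constant. This gives KdV for $n=1$, the Kaup--Boussinesq system for $n=2$, and coupled KdV systems
for larger $n$. Finite-gap data are dense in $C^\infty(I,{\mathbb R}^n)$.

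\noindent{\bf 2)} Let $n=1$, $m=-2\mu$. Then $r=\frac14+\frac{u_1}{4\mu}$ is the Camassa--Holm spectral problem.
The momentum $u_1$ is a limit of finite-gap momenta if and only if it does not take both signs.

\noindent{\bf 3)} Let $n=2$, $m=\mu^2+1$, and
$$
 u_1=12x^3-4x,\qquad u_2=10x^2-9x^4 .
$$
Then $\sigma(x,i)=(2x+i(3x^2-1))^2$ has no real zeros, and $\xi_i=x^2+i(x^3-x)$ is a nodal cubic with
$\xi_i(-1)=\xi_i(1)$. If $I$ does not contain both $-1$ and $1$, all data near $u$ are limits of finite-gap data.
If $I=[-2,2]$, finite-gap data are nowhere dense near $u$.

\end{document}
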